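\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheoremstyle{TheoremNum}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{TheoremNum}
\newtheorem{thmn}{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\vec{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\TV}[1]{\|#1\|_{TV}}

\title{Incentive Compatible Active Learning at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

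\begin{abstract}
We determine how many binary choices are needed to learn the belief of a strategic expected utility agent over $n$ states, to within total variation distance $\varepsilon$. Echenique and Prasad gave a randomized algorithm that asks $O(n^{3/2}\log n\max(\log\frac n\varepsilon,\log\frac1\tau))$ questions and, with high probability, limits the gain from manipulation to $\tau$. We give a deterministic algorithm that asks $(n-1)\log_2\frac1\varepsilon+O(n)$ questions and under which every false answer strictly hurts the agent, at whichever round the experiment is stopped. The bound is optimal up to the $O(n)$ term, even among randomized algorithms that ignore incentives. With prizes in $[0,1]$, causing an error of $2\varepsilon$ costs the agent $\Omega(\varepsilon^2/\log n)$, which is also optimal.

We then go beyond the full simplex of beliefs. For expected utility preferences over any outcomes that can be mixed, every learning algorithm can be made strictly incentive compatible in expectation, with no additional questions and an arbitrarily small increase in its failure probability. For an arbitrary set of beliefs, the number of questions needed is the logarithm of the covering number, up to constant factors in that number and in the accuracy. Both statements fail exponentially for deterministic algorithms.
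\end{abstract}

\section{Introduction}

An experimenter, Alice, wants to know the probabilities that a subject, Bob, assigns to $n$ states of the world. She shows him pairs of state-contingent prizes, picks each pair in the light of his earlier choices, and pays him the prize he selects from the last pair. Bob knows her procedure. He may therefore pass over a prize that he prefers, if doing so leads to a better final pair. We ask how many questions Alice needs when she must leave him no reason to do this.

The model is due to Echenique and Prasad \cite{EP20}. They observe that a binary search on each state learns Bob's belief to within total variation distance $\varepsilon$ from $O(n\log\frac n\varepsilon)$ questions, but is easily manipulated. Their main theorem combines disagreement based active learning with the spherical scoring rule. After
\begin{equation}\label{eq:EP}
O\left(n^{3/2}\log n\,\max\left(\log\frac n\varepsilon,\log\frac1\tau\right)\right)
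\end{equation}
questions, with high probability, their algorithm learns a truthful subject's belief and lets a dishonest subject gain at most $\tau$. For exact incentive compatibility they offer an exhaustive search over an $\varepsilon$-cover, whose length is exponential in $n$. They ask when a complexity logarithmic in the size of the cover is attainable, and whether some combinatorial measure characterizes incentive compatible learning. We know of no later improvement of \eqref{eq:EP}.

Some care is needed in saying what an improvement should be. Alice could make the gain from lying small by shrinking all prizes, and she could make it zero by paying a constant. Neither gives Bob a reason to be honest. We shall therefore require that every false answer be \emph{strictly} costly. For our main algorithm we shall also fix the range of the prizes and measure how much it costs Bob to mislead Alice. Both guarantees hold at every round. Alice may thus pay for a randomly selected question, as is customary in experiments \cite{ACH18}, and honesty remains strictly optimal.

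Without incentives, the task is to learn a halfspace from synthesized queries. This takes a number of queries that is nearly linear in the dimension \cite{CHK17}; see \cite{GJV24} for linear utilities. Those algorithms take the answers to be sincere. Yan and Zhang \cite{YZ24} study a labeler with a different motive, who abstains in order to prolong learning.

Our constructions draw on several earlier ideas. Proper scoring rules can be written as portfolios of simple bets \cite{Sav71,Sch89}, and iterative price lists infer a subject's choices in rows that he has not answered \cite{AHLR06}. The weights in our portfolios discretize a shifted logarithmic scoring rule; for the strong properness of the logarithmic rule in total variation, see \cite{HMW19}. In the literature on adaptive designs, a known remedy for manipulation is to draw the paid question from all questions that might have been asked, and to ask it at the end if it did not come up; see \cite{JBB21,CSWC24}. Our general simulation combines this remedy with inverse probability weighting \cite{HT52}, in the spirit of the rare perturbations of Babaioff, Kleinberg and Slivkins \cite{BKS15}. The weighting removes the extra question and makes every round payable. Exponential gaps that arise from incentive constraints are known in the communication complexity of mechanisms \cite{DR21,RZ21}. Finally, our algorithm for restricted sets of beliefs uses Indyk's Cauchy projections \cite{Ind06} and the alphabetic codes of Gilbert and Moore \cite{GM59}.

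\subsubsection*{Summary of results}

Section~\ref{sec:example} illustrates our payment scheme with two states. Section~\ref{sec:general} treats general preferences. We call an algorithm \emph{strictly incentive compatible} (strictly IC) if, for every stopping round, the strategies that maximize the agent's expected payoff are exactly the truthful ones. For randomized algorithms this requirement costs no questions.

\begin{theorem}[informal]\label{thm:simulation}
Suppose that outcomes can be mixed and that the agent maximizes expected utility. Then every learning algorithm can be made strictly IC, with the same accuracy and number of rounds, and an arbitrarily small increase in its failure probability.
\end{theorem}

The incentives in Theorem~\ref{thm:simulation} hold in expectation over the algorithm's coins, and they are very weak. Nor is there a deterministic version of the theorem: we exhibit an environment where strict incentives raise the deterministic complexity from $k+1$ to at least $2^k$ (Proposition~\ref{prop:address}).

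Our main result, proved in Section~\ref{sec:eu}, is that belief elicitation suffers from neither drawback. A single deterministic algorithm, which takes no accuracy parameter, has the optimal rate and the strongest possible incentives.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a deterministic, strictly IC algorithm with prizes in $[0,1]^n$ that has the following property. If an agent with belief $\alpha$ gives any $T$ answers that cost him at most $\gamma$ relative to answering truthfully, then the hypothesis $\beta$ satisfies
\begin{equation}\label{eq:main}
\TV{\alpha-\beta}\le 4\cdot2^{-\lfloor T/(n-1)\rfloor}+21\sqrt{\gamma\ln n}.
\end{equation}
In particular, for $0<\varepsilon<1$, the belief of every best-responding agent is learned to within $\varepsilon$ in
\[
(n-1)\left(\left\lceil\log_2\frac1\varepsilon\right\rceil+2\right)
\]
rounds. Conversely, any algorithm that learns every truthful agent's belief to within $\varepsilon$ with probability at least $1-\delta$ needs at least $(n-1)(\log_2\frac1\varepsilon-2)+\log_2(1-\delta)$ rounds.
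\end{theorem}

In the terminology of \cite{EP20}, this is an $(\varepsilon,0,0,0)$-IC learning algorithm. The optimal IC learning complexity is therefore $\Theta(n\log\frac1\varepsilon)$ for all $\varepsilon\le\frac1{16}$, $\delta\le\frac12$ and $\tau\ge0$. The second term of \eqref{eq:main} is also optimal up to a constant factor, however many questions are allowed (Proposition~\ref{prop:strength}).

Alice may know in advance that Bob's belief lies in a subset $\Theta$ of the simplex $\Delta_n$. Let $N_\varepsilon(\Theta)$ be the least number of closed total variation balls of radius $\varepsilon$, centered in $\Theta$, that cover $\Theta$. Our last theorem answers the two questions of Echenique and Prasad for every such set.

\begin{theorem}\label{thm:cover}
There is an absolute constant $C$ with the following property. For all nonempty $\Theta\subseteq\Delta_n$, $\varepsilon>0$, $0<\delta\le\frac12$ and $R\ge2$, a randomized, strictly IC algorithm learns every belief in $\Theta$ to within $\varepsilon$, with probability at least $1-\delta$, in at most
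\[
\left(1+\frac{C}{\log_2R}\right)\log_2N_{\varepsilon/R}(\Theta)+C\log_2\frac1\delta
\]
rounds. Any algorithm with this learning guarantee needs at least $\log_2N_{2\varepsilon}(\Theta)-1$ rounds.
\end{theorem}

Here too randomization is essential. For some $\Theta$, a deterministic algorithm needs a number of questions proportional to the covering number itself (Proposition~\ref{prop:det}).

\section{Example: Bisection with two states}\label{sec:example}

Suppose that there are two states, and that Bob gives the first one probability $\alpha_1=0.6$. A bet on that state at price $x$ pays $1-x$ if it occurs and $-x$ otherwise, so Bob values it at $\alpha_1-x$. Alice proposes the bet at price $\frac12$. She next proposes the price $\frac34$ if Bob accepts and $\frac14$ if he declines, and she implements his second decision. If Bob is honest, he accepts, then declines, and earns $0$. If he declines at first, he gets to buy at $\frac14$ and earns $0.35$.

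Alice can repair the design by fixing the list of prices $\{\frac14,\frac12,\frac34\}$ and giving Bob every bet on the list that his answers imply he wants. After he accepts at $\frac12$, his second choice is between the portfolios $\{\frac14,\frac12\}$ and $\{\frac14,\frac12,\frac34\}$. After he declines, it is between the empty portfolio and $\{\frac14\}$. The second question conveys the same information as before. Honesty now earns $0.45$, and nothing can earn more, because an honest Bob holds exactly the profitable bets on the list.

Two features make this work. The list does not depend on Bob's answers, and his answers decide every bet on it. With $n$ states, bisecting each probability to precision $\varepsilon/n$ has both features, but takes about $n\log_2\frac n\varepsilon$ questions. To save the term $n\log_2n$ we must exploit the fact that probabilities sum to one, while keeping both features at every round. We do this in Section~\ref{sec:mechanism}.

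\section{General Preference Elicitation}\label{sec:general}

We use the framework of \cite{EP20}. There is a type space $\Theta$ with a metric $d$, and a set $\OO$ of outcomes. An agent of type $\theta$ gets utility $u(\theta,o)$ from outcome $o$.

In round $t=1,2,\ldots$, an \emph{algorithm} offers a pair of outcomes $(o_t^1,o_t^0)$, receives an answer $b_t\in\{1,0\}$, and forms a hypothesis $\theta^h_t\in\Theta$. Pairs and hypotheses are (measurable) functions of the algorithm's coins and the answers so far. They are defined after every sequence of answers; an algorithm with nothing left to ask offers two identical outcomes. If the experiment is stopped at round $T$, the agent receives $z_T=o_T^{b_T}$.

A \emph{strategy} is any rule, possibly randomized, for answering as a function of the interaction so far. Unlike \cite{EP20}, we do not require the answers to be consistent with some type. The answer $b_t$ is \emph{truthful} for $\theta$ if $u(\theta,o_t^{b_t})\ge u(\theta,o_t^{1-b_t})$.\footnote{In \cite{EP20}, a truthful agent breaks ties in favor of the first outcome. Our algorithms work however ties are broken, and the lower bounds of Section~\ref{sec:eu} also hold under that convention.}

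\begin{definition}
An algorithm \emph{$(\varepsilon,\delta)$-learns in $T$ rounds} if $\Pr[d(\theta,\theta_T^h)\le\varepsilon]\ge1-\delta$ for every type $\theta$ and every strategy whose answers are truthful for $\theta$.
\end{definition}

\begin{definition}
The \emph{loss} of a strategy $\sigma$ for type $\theta$ at round $T$ is
\[
\sup_{\sigma'}\E_{\sigma'}[u(\theta,z_T)]-\E_\sigma[u(\theta,z_T)].
\]
An algorithm is \emph{strictly IC at round $T$} if, for every type, the strategies with zero loss are exactly those whose first $T$ answers are almost surely truthful. It is \emph{strictly IC} if this holds for all $T$.
\end{definition}

Echenique and Prasad call an algorithm $(\tau,\nu)$-IC if, from some round on, the payoff from any strategy exceeds the payoff in an independent truthful execution by more than $\tau$ with probability at most $\nu$. A deterministic strictly IC algorithm is $(0,0)$-IC from the first round. For randomized algorithms the notions differ, since ours compares expectations.

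\subsection{An incentive compatible simulation}

Suppose that $\OO$ is a convex subset of a real vector space, and that each $u(\theta,\cdot)$ is affine and bounded. This covers bounded expected utility over lotteries on any set of prizes, as well as the model of Section~\ref{sec:eu}.

Let $\A$ be any algorithm. Once its coins are drawn, it is a binary tree whose nodes are the finite strings of answers. Write $(o_v^1,o_v^0)$ for its pair at node $v$, and $V_t$ for the set of $2^t-1$ nodes of length less than $t$. Fix $o_*\in\OO$ and $\xi\in(0,1)$, and put $c_t=\xi4^{-t}/2$. The algorithm $\A'$ draws the coins of $\A$, and then does the following in round $t$.

\begin{enumerate}
\item Let $U_t=V_t\setminus\{v_1,\ldots,v_{t-1}\}$, where $v_s$ is the node visited in round $s$. Follow the recorded answers from the root to the first unvisited node $v^*$.
\item With probability $1-\xi2^{-t}$ set $v_t=v^*$. Otherwise draw $v_t$ uniformly from $U_t$. Let $\pi_t$ be the resulting distribution of $v_t$.
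\item Offer the two outcomes
\begin{equation}\label{eq:offer}
o_*+c_t\sum_{s<t}\left(o_{v_s}^{b_s}-o_*\right)+\frac{c_t}{\pi_t(v_t)}\left(o_{v_t}^{b}-o_*\right),\qquad b=1,0,
\end{equation}
and record the answer $b_t$ at $v_t$.
\item Output the hypothesis that $\A$ forms after the answers $b_1,\ldots,b_t$.
\end{enumerate}

Only $t-1$ nodes are visited before round $t$, so $v^*\in U_t$. Moreover $\pi_t(v)\ge\xi4^{-t}$ for every $v\in U_t$. Hence $(t-1)c_t$ and $c_t/\pi_t(v_t)$ are both at most $\frac12$, and \eqref{eq:offer} is a convex combination of outcomes.

\begin{thmn}[\ref{thm:simulation}]
Let $\OO$ be convex and let each $u(\theta,\cdot)$ be affine and bounded. Then $\A'$ is strictly IC. Whenever $\A$ $(\varepsilon,\delta)$-learns in $T$ rounds, $\A'$ $(\varepsilon,\delta+\xi)$-learns in $T$ rounds.
\end{thmn}

\begin{proof}
Fix $\theta$ and normalize $u(\theta,o_*)=0$. Let $\bar u(v)=\max_bu(\theta,o_v^b)$ and $\ell_s=\bar u(v_s)-u(\theta,o_{v_s}^{b_s})\ge0$. The agent ranks the two outcomes in \eqref{eq:offer} as he ranks the pair at $v_t$. So $\ell_s=0$ if and only if the answer in round $s$ is truthful. We have
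\[
\frac{u(\theta,z_T)}{c_T}=\left(\sum_{s<T}\bar u(v_s)+\frac{\bar u(v_T)}{\pi_T(v_T)}\right)-\left(\sum_{s<T}\ell_s+\frac{\ell_T}{\pi_T(v_T)}\right).
\]
Given the coins of $\A$ and the first $T-1$ rounds, the first bracket has expectation
\[
\sum_{s<T}\bar u(v_s)+\sum_{v\in U_T}\bar u(v)=\sum_{v\in V_T}\bar u(v),
\]
which the agent cannot influence. The second bracket is nonnegative, and its expectation vanishes exactly when the first $T$ answers are almost surely truthful. Thus $\A'$ is strictly IC.

With probability at least $1-\xi$, the uniform draw in step 2 is never used. This event is independent of the coins of $\A$ and of the agent. On it, $v_t$ is the string $b_1\cdots b_{t-1}$ and $\pi_t(v_t)$ depends only on $t$, so the pairs \eqref{eq:offer} are determined by the transcript of $\A$. A truthful strategy against $\A'$ then induces a truthful strategy against $\A$, and the learning guarantee follows.
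\end{proof}

If $u$ is bounded uniformly over types, multiplying all the $c_t$ by a small constant makes $\A'$ also $(\tau,0)$-IC in the sense of \cite{EP20}, for any prescribed $\tau>0$.

\subsection{Deterministic simulations can be exponentially slower}

The next result shows that the randomization in $\A'$ cannot be removed, even for linear utilities and a single stopping round.

\begin{proposition}\label{prop:address}
For every $k\ge1$ there is an environment satisfying the hypotheses of Theorem~\ref{thm:simulation} in which a deterministic algorithm $(\frac12,0)$-learns in $k+1$ rounds, while every deterministic algorithm that $(\frac12,0)$-learns in $T$ rounds and is strictly IC at round $T$ has $T\ge2^k$.
\end{proposition}

\begin{proof}
Let $K=2^k$. A type is a pair $(a,x)\in\RR^k\times\RR^K$ with no zero coordinate, where the coordinates of $x$ are indexed by $\{\pm1\}^k$. An outcome is a pair $(w,y)\in[0,1]^k\times[0,1]^K$, and its utility is $a\cdot w+x\cdot y$. Let $\psi(a,x)=\sgn(x_{\sgn a})$. Two distinct types are at distance $\frac12$ if $\psi$ agrees on them, and at distance $1$ otherwise. Learning to within $\frac12$ means finding $\psi$. This takes $k$ questions for the signs of $a$, and one more for the relevant coordinate of $x$.

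Suppose that a deterministic algorithm learns and is strictly IC at some round $T<K$. Let $Z$ be the set of at most $2^T$ possible values of $z_T$. In each of the $2^K$ open orthants of $\RR^K$, choose a point $x$ such that $x\cdot y$ has a unique maximizer $y$ among the second components of $Z$. Two of the chosen points, say $x$ and $x'$, have the same maximizer $y$. Choose $a\in\{\pm1\}^k$ such that $x_a$ and $x'_a$ have opposite signs. Among the elements of $Z$ with second component $y$, let $(w,y)$ maximize $a\cdot w$.

For small $\eta>0$, the outcome $(w,y)$ is best in $Z$ for both $(\eta a,x)$ and $(\eta a,x')$. A sequence of answers leading to it has zero loss for both types, so it is truthful for both. But $\psi$ differs on the two types, so the resulting hypothesis is wrong for one of them.
\end{proof}

\section{Beliefs in the Expected Utility Model}\label{sec:eu}

From now on a type is a belief $\alpha\in\Delta_n$ over $n\ge2$ states. An outcome is a vector of prizes $z\in[0,1]^n$, with utility $\alpha\cdot z$, and the metric is $\TV{\alpha-\beta}=\frac12\sum_i|\alpha_i-\beta_i|$.\footnote{Echenique and Prasad allow all of $\RR^n$ as outcomes. Any pair in $\RR^n$ can be translated and scaled into $[0,1]^n$ without changing how it is ranked, so our lower bounds on the number of rounds hold in their setting too. The prizes may also be read as probabilities of winning a fixed reward, in which case risk neutrality is not needed.} We write $m=n-1$, $x^+=\max(x,0)$, $e_i$ for the $i$th unit vector, and $\one$ for the all-ones vector.

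\subsection{A mechanism based on price lists}\label{sec:mechanism}

The mechanism uses two families of bets. For $1\le i\le m$, integers $j\ge1$ and real $x$, let
\[
f_{i,j}=e_1+\cdots+e_i-\frac jm\one,\qquad g_{i,x}=e_i-x\one.
\]
With $F_i=\alpha_1+\cdots+\alpha_i$ and $F_0=0$, their values to the agent are $F_i-j/m$ and $\alpha_i-x$.

We first describe the search, in terms of bets that are proposed and then accepted or declined. It merges the increasing sequence $F_1,\ldots,F_m$ with the grid of mesh $1/m$, and then bisects the states in turn.

\begin{enumerate}
\item Initialize $k_0=k_1=\cdots=k_m=0$ and a pointer $p=1$.
\item In rounds $t=1,\ldots,2m$:
\begin{enumerate}
\item If $p=m+1$, the round is idle. Otherwise let $j=k_p+1$ and propose $f_{p,j}$.
\item If the bet is accepted, set $k_i\leftarrow j$ for all $i\ge p$. If it is declined, set $p\leftarrow p+1$.
\end{enumerate}
\item For $1\le i\le m$ let $\bar a_i=(k_i-k_{i-1})/m$, and initialize $a_i\leftarrow\bar a_i$ and $r_i\leftarrow1/m$.
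\item In rounds $t>2m$, visit the states $i=1,\ldots,m$ cyclically, one per round:
\begin{enumerate}
\item Propose $g_{i,a_i}$, and set $r_i\leftarrow r_i/2$.
\item If the bet is accepted, set $a_i\leftarrow a_i+r_i$. If it is declined, set $a_i\leftarrow a_i-r_i$.
\end{enumerate}
\item After round $t\ge3m$, the hypothesis is $\beta_i=a_i^+/\max(1,\sum_{l\le m}a_l^+)$ for $i\le m$, and $\beta_n=1-\sum_{i\le m}\beta_i$. Earlier hypotheses are arbitrary.
\end{enumerate}

We next turn the proposals into pairs of outcomes. In what follows, variables take their values at the end of round $t$, and $\lambda=1/(36\ln n)$. The \emph{list} $B_t$ has the following entries, with weights $w_t$.
\begin{itemize}
\item It contains each $f_{i,j}$ with $i+j\le\min(t,2m)+1$, with weight $1/(16m^2)$. The agent \emph{holds} this entry if $j\le k_i$.
\item For each state $i$ visited so far in step 4, it contains each $g_{i,x}$ with $x\in2r_i\ZZ\cap(-\frac1m,3)$, with weight
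\[
w_t(g_{i,x})=\lambda\,\frac{2r_i}{x+2/m}.
\]
The agent \emph{holds} this entry if $x<a_i$.
\end{itemize}
Entries from the two families count as distinct even if they are equal as vectors. Since $r_i$ depends only on $t$, \emph{the list and its weights do not depend on the answers}. Let $S_t\subseteq B_t$ be the set of held entries, and put
\begin{equation}\label{eq:portfolio}
z_t=\frac12\one+\sum_{h\in S_t}w_t(h)\,h.
\end{equation}
The pair offered in round $t$ consists of the two values that $z_t$ would take if the proposed bet were accepted and if it were declined. In an idle round the two outcomes coincide. We call the resulting algorithm $\M$.

The following facts hold for all answers, by induction on the rounds. We always have $0=k_0\le k_1\le\cdots\le k_m\le2m$. After round $t\le2m$,
\begin{equation}\label{eq:diagonal}
\text{if }p\le m,\text{ then }\quad k_p=\cdots=k_m\quad\text{and}\quad p+k_p=t+1.
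\end{equation}
In step 4, $a_i$ is an integer multiple of $r_i$, and an odd multiple once $i$ has been visited. Also,
\begin{equation}\label{eq:range}
\bar a_i\ge0,\qquad\sum_{i\le m}\bar a_i\le2,\qquad|a_i-\bar a_i|<\frac1m,
\end{equation}
so that $a_i\in(-\frac1m,3)$.

\begin{lemma}\label{lem:valid}
The following hold for every sequence of answers.
\begin{enumerate}
\item[(a)] All outcomes offered by $\M$ lie in $[0,1]^n$.
\item[(b)] In a round that is not idle, the outcome for accepting minus the outcome for declining is a positive multiple of the proposed bet.
\item[(c)] A bet proposed in round $t\le T$ belongs to $B_T$, and it belongs to $S_T$ if and only if it was accepted.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The list has at most $2m^2$ entries $f_{i,j}$, each with coordinates in $[-2,1]$. Together they change each coordinate of \eqref{eq:portfolio} by at most $\frac14$.

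Now consider the entries $g_{i,x}=e_i-x\one$. The point $-1/m$ belongs to the grid $2r_i\ZZ$. Hence the terms $e_i$ contribute to coordinate $i$ at most
\[
\lambda\int_{-1/m}^3\frac{dx}{x+2/m}=\lambda\ln(3m+2).
\]
Since $|x|\le x+2/m$ for $x>-1/m$, the terms $-x\one$ change each coordinate by at most $\lambda\sum_i(a_i+1/m)$, which is at most $4\lambda$ by \eqref{eq:range}. Finally $\ln(3m+2)+4\le9\ln n$ for $n\ge2$, so this family too changes each coordinate by at most $\frac14$.

(b) In step 2, the proposed bet $f_{p,j}$ has $p+j=t+1$, by \eqref{eq:diagonal} for the previous round. The two held sets differ by those $f_{i,j}\in B_t$ with $i\ge p$. Membership in $B_t$ forces $i=p$. In step 4, if $g_{i,x}$ is proposed, the two possible new values of $a_i$ are $x\pm r_i$. The only point of $2r_i\ZZ$ between them is $x$, which lies in $(-\frac1m,3)$.

(c) The lists increase with $t$. The numbers $k_i$ never decrease, and $k_i$ is frozen once the pointer passes $i$. This proves the claim for step 2. After $g_{i,x}$ is proposed, $a_i$ takes a step away from $x$, and all its later steps up to round $T$ add up to less than that one. So it stays on the same side of $x$.
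\end{proof}

By part (b), answering truthfully means accepting proposed bets of positive value and declining those of negative value. The next lemma shows that such answers settle the whole list correctly, including the bets that are never proposed.

\begin{lemma}\label{lem:truth}
If the first $T$ answers are truthful for $\alpha$, then $\alpha\cdot h\ge0$ for all $h\in S_T$, and $\alpha\cdot h\le0$ for all $h\in B_T\setminus S_T$.
\end{lemma}

\begin{proof}
Since $F_i$ is nondecreasing in $i$, truthful answers in step 2 maintain
\[
F_i\ge\frac{k_i}m\quad\text{for all }i\le m,\qquad F_i\le\frac{k_i+1}m\quad\text{for all }i<p.
\]
The first inequality shows that every held entry $f_{i,j}$ has nonnegative value. Suppose that $f_{i,j}\in B_T$ is not held, so $j\ge k_i+1$. If $i\ge p$, then \eqref{eq:diagonal} gives $i+j>p+k_p=\min(T,2m)+1$, contradicting $f_{i,j}\in B_T$. So $i<p$, and the second inequality shows that the value is nonpositive.

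Now let $T>2m$. At the end of step 2 we have $p=m+1$. Otherwise \eqref{eq:diagonal} would give $2m+1=p+k_p\le m+mF_p\le2m$. Thus $mF_i-k_i\in[0,1]$ for $0\le i\le m$, and taking differences gives $|\alpha_i-\bar a_i|\le1/m$. Truthful answers in step 4 preserve the inequality $|\alpha_i-a_i|\le r_i$. For a visited state, $a_i$ is an odd multiple of $r_i$. So a point $x\in2r_i\ZZ$ below $a_i$ has $x\le a_i-r_i\le\alpha_i$, and a point above it has $x\ge a_i+r_i\ge\alpha_i$.
\end{proof}

\begin{thmn}[\ref{thm:main} (upper bound)]
The algorithm $\M$ is strictly IC, and every sequence of $T$ answers with loss at most $\gamma$ for the belief $\alpha$ yields a hypothesis satisfying \eqref{eq:main}.
\end{thmn}

\begin{proof}
Fix $\alpha$ and any $T$ answers. Call an entry of $B_T$ \emph{misplaced} if it is held and has negative value, or is not held and has positive value. By \eqref{eq:portfolio},
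\begin{equation}\label{eq:loss}
\alpha\cdot z_T=\frac12+\sum_{h\in B_T}w_T(h)(\alpha\cdot h)^+-\sum_{h\text{ misplaced}}w_T(h)\,|\alpha\cdot h|.
\end{equation}
Only the last sum depends on the answers. By Lemma~\ref{lem:truth} it vanishes when all answers are truthful, so in general it equals the loss. If some answer is not truthful, then the bet proposed in that round is misplaced, by parts (b) and (c) of Lemma~\ref{lem:valid}, and the loss is positive. Hence $\M$ is strictly IC.

For $T<3m$ the right side of \eqref{eq:main} is at least $1$, so assume $T\ge3m$. We claim that
\begin{equation}\label{eq:tv}
\TV{\alpha-\beta}\le\sum_{i\le m}|\alpha_i-a_i^+|\le\sum_{i\le m}|\alpha_i-a_i|.
\end{equation}
If $\sum_ia_i^+\le1$, this follows from $|\alpha_n-\beta_n|\le\sum_{i\le m}|\alpha_i-\beta_i|$. Otherwise $\beta_n=0$ and $\beta_i\le a_i^+$ for $i\le m$, and it follows from $\TV{\alpha-\beta}=\sum_i(\beta_i-\alpha_i)^+$.

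Let $D_i=(|\alpha_i-a_i|-r_i)^+$ and $M_i=\alpha_i+\bar a_i+3/m$. By \eqref{eq:range}, $\sum_{i\le m}M_i\le6$. Every $x\in2r_i\ZZ$ strictly between $a_i$ and $\alpha_i$ gives a misplaced entry $g_{i,x}$, and satisfies $x+2/m\le M_i$. The distances from these points to $\alpha_i$ are the positive terms of $D_i,D_i-2r_i,D_i-4r_i,\ldots$. By \eqref{eq:loss}, comparison with an integral, and the Cauchy--Schwarz inequality,
\[
\gamma\ge\sum_{i\le m}\frac{\lambda}{M_i}\sum_{l\ge0}2r_i(D_i-2lr_i)^+\ge\frac\lambda2\sum_{i\le m}\frac{D_i^2}{M_i}\ge\frac\lambda{12}\Big(\sum_{i\le m}D_i\Big)^2.
\]
Thus $\sum_iD_i\le\sqrt{432\gamma\ln n}\le21\sqrt{\gamma\ln n}$. Each state $i\le m$ has been visited at least $\lfloor T/m\rfloor-2$ times, so $\sum_ir_i\le4\cdot2^{-\lfloor T/m\rfloor}$. Since $|\alpha_i-a_i|\le r_i+D_i$, inequality \eqref{eq:tv} gives \eqref{eq:main}.
\end{proof}

\subsection{The rate and the incentives are optimal}

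The lower bound on the number of rounds is a standard comparison of volumes.

\begin{thmn}[\ref{thm:main} (lower bound)]
If an algorithm $(\varepsilon,\delta)$-learns on $\Delta_n$ in $T$ rounds, with $\delta<1$, then $T\ge m(\log_2\frac1\varepsilon-2)+\log_2(1-\delta)$.
\end{thmn}

\begin{proof}
Identify a belief with its first $m$ coordinates. Then $\Delta_n$ has volume $1/m!$. A total variation ball of radius $\varepsilon$ lies in an $\ell_1$ ball of radius $2\varepsilon$, which has volume $(4\varepsilon)^m/m!$. Draw $\alpha$ uniformly from $\Delta_n$. For each outcome of its coins, the algorithm has at most $2^T$ possible hypotheses. It therefore succeeds with probability at most $2^T(4\varepsilon)^m$.
\end{proof}

We turn to the strength of the incentives. Once the first term of \eqref{eq:main} is at most $\varepsilon/2$, an agent must give up $\Omega(\varepsilon^2/\log n)$ to cause an error of $\varepsilon$. For comparison, consider the spherical scoring rule used in \cite{EP20}, which pays $\beta/\|\beta\|_2$ for the report $\beta$. An agent with belief $e_1$ who reports $(1-\varepsilon,\frac\varepsilon m,\ldots,\frac\varepsilon m)$ causes the same error and loses at most $2\varepsilon^2/m$, for $\varepsilon\le\frac12$.

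The remaining factor $\log n$ is unavoidable. It reflects the known $\sqrt{\log n}$ in the maximal variation of martingales of probabilities \cite{Ney13}. We include a direct proof.

\begin{proposition}\label{prop:strength}
Let $0<\varepsilon<\frac12$ and $\gamma>0$, and consider any algorithm with prizes in $[0,1]^n$, stopped at any round $T$. Suppose that, for every belief, every strategy with loss at most $\gamma$ yields error at most $\varepsilon$ with probability greater than $\frac12$. Then $\gamma\le32\varepsilon^2/\lfloor\log_2n\rfloor$.
\end{proposition}

\begin{proof}
Let $G(\alpha)=\sup_\sigma\alpha\cdot\E_\sigma[z_T]\in[0,1]$. If $\TV{\alpha'-\alpha''}>2\varepsilon$, no hypothesis is accurate for both beliefs, so every strategy has loss greater than $\gamma$ for one of them. Averaging its two payoffs and taking the supremum over strategies gives
\begin{equation}\label{eq:jensen}
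\frac{G(\alpha')+G(\alpha'')}2\ge G\left(\frac{\alpha'+\alpha''}2\right)+\frac\gamma2.
\end{equation}

Let $H=\lfloor\log_2n\rfloor$ and $L=\lceil\frac1{2\varepsilon}\rceil-1$, so that $\frac1{4\varepsilon}\le L<\frac1{2\varepsilon}$. Start from the uniform belief on $2^H$ states, and split these states into two halves. Keeping the belief uniform within each half, let the mass of the first half perform a symmetric random walk with steps $\pm\frac1{2L}$ until it reaches $0$ or $1$. This takes $L^2$ steps in expectation. Repeat within the surviving half, for $H$ phases in all.

At each step the two possible next beliefs are at distance $1/L>2\varepsilon$, and the current belief is their midpoint. By \eqref{eq:jensen}, each step raises $G$ by at least $\gamma/2$ in conditional expectation. Since $G$ takes values in $[0,1]$, we get $HL^2\gamma/2\le1$.
\end{proof}

\subsection{Restricted sets of beliefs}

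Now let the type space be an arbitrary nonempty set $\Theta\subseteq\Delta_n$. By Theorem~\ref{thm:simulation}, it is enough to find a fast algorithm for truthful agents.

\subsubsection{A mechanism based on random projections}

We use three facts. First, for any $v\in\RR^n$ and $l\in\RR$, a single question compares $v\cdot\alpha$ with $l$: offer $\frac12\one+\eta(v-l\one)$ against $\frac12\one$, for small $\eta>0$. Second, if $v$ has independent Cauchy coordinates of scale $s$, then $v\cdot x$ is Cauchy of scale $s\|x\|_1$ (see \cite{Ind06}). Third, let $P$ be a positive probability distribution on a finite set of integers. There is a search that identifies any element $y$ of the set with at most $\log_2(1/P(y))+2$ questions of the form ``is $y\ge l$?'' \cite{GM59}.

Put $r=\varepsilon/R$ and $N=N_r(\Theta)$, and let $\beta^1,\ldots,\beta^N\in\Theta$ be the centers of an $r$-cover. Let $\phi$ be the probability distribution on $\ZZ$ with $\phi(z)$ proportional to $1/(1+z^2)$. The integer $k$ is chosen below.

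\begin{enumerate}
\item Draw $v_1,\ldots,v_k\in\RR^n$ with independent Cauchy coordinates of scale $5/r$. Set $c_{js}=\lfloor v_s\cdot\beta^j\rfloor$, and define a distribution on $\ZZ^k$ by
\[
P(y_1,\ldots,y_k)=\frac1N\sum_{j=1}^N\prod_{s=1}^k\phi(y_s-c_{js}).
\]
\item For $s=1,\ldots,k$, find $y_s=\lfloor v_s\cdot\alpha\rfloor$. Use the search above for the distribution $P(\,\cdot\mid y_1,\ldots,y_{s-1})$ of coordinate $s$, conditioned on the finite set $\{\lfloor v_s\cdot\alpha'\rfloor:\alpha'\in\Delta_n\}$.
\item Say that $j$ \emph{passes} if $|y_s-c_{js}|\le14$ for at least $k/2$ values of $s$. Output a center that passes, or any center if none does.
\end{enumerate}

The searches in step 2 are coupled through $P$. As a result, the $\log_2N$ questions needed to locate a center are spent once in total, and not once for each projection.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
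Fix $\alpha\in\Theta$ and an index $j^*$ with $\TV{\alpha-\beta^{j^*}}\le r$. Almost surely no $v_s\cdot\alpha$ is an integer, so the agent is never indifferent and step 2 finds the $y_s$. For each $j$, the variables $v_s\cdot(\alpha-\beta^j)$, $s=1,\ldots,k$, are independent. Each is distributed as $(10/r)\TV{\alpha-\beta^j}W$, with $W$ standard Cauchy, and differs from $y_s-c_{js}$ by less than $1$.

\emph{Accuracy.} For each $s$,
\[
\Pr\big[|y_s-c_{j^*s}|\le14\big]\ge\Pr\big[10|W|\le14\big]=\frac2\pi\arctan1.4>0.6.
\]
By Hoeffding's inequality, $j^*$ fails to pass with probability at most $e^{-k/50}$. If instead $\TV{\alpha-\beta^j}>\varepsilon$, then
\[
\Pr\big[|y_s-c_{js}|\le14\big]\le\Pr\big[10R|W|<15\big]\le q,\qquad\text{where }q=\frac3{\pi R}<\frac12.
\]
By the Chernoff bound, such a $j$ passes with probability at most $(4q(1-q))^{k/2}$. For $R\ge2$ we have $4q(1-q)\le\min(0.999,4/R)$, so this probability is at most $R^{-ck}$ for an absolute constant $c>0$. We can therefore choose
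\[
k=O\left(\frac{\log N}{\log R}+\log\frac1\delta\right)
\]
so that $e^{-k/50}$ and $NR^{-ck}$ are both at most $\delta/4$. The output is then within $\varepsilon$ of $\alpha$ with probability at least $1-\delta/2$.

\emph{Number of rounds.} Conditioning on a finite set only increases the probabilities of its elements. By the chain rule, step 2 asks at most
\[
2k+\log_2\frac1{P(y_1,\ldots,y_k)}\le2k+\log_2N+\sum_{s=1}^k\log_2\frac1{\phi(y_s-c_{j^*s})}
\]
questions. The variables $|y_s-c_{j^*s}|$ are independent and stochastically dominated by $1+10|W|$. Since $\E|W|^{1/2}<\infty$, there is an absolute constant $K$ with $\E[\phi(y_s-c_{j^*s})^{-1/4}]\le K$. Applying Markov's inequality to $\prod_s\phi(y_s-c_{j^*s})^{-1/4}$ shows that, with probability at least $1-\delta/4$, the last sum is at most $4k\log_2K+4\log_2(4/\delta)$.

Stop the algorithm, with an arbitrary output, if it would exceed
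\[
\log_2N+(2+4\log_2K)k+4\log_2(4/\delta)
\]
rounds. It then $(\varepsilon,3\delta/4)$-learns within the stated number of rounds. Theorem~\ref{thm:simulation}, with $\xi=\delta/4$, makes it strictly IC.

\emph{Lower bound.} Take a maximal subset of $\Theta$ whose pairwise distances exceed $2\varepsilon$. It is a $2\varepsilon$-cover, so it has at least $N_{2\varepsilon}(\Theta)$ elements, and a hypothesis is accurate for at most one of them. On a uniformly drawn element, an algorithm with $T$ rounds succeeds with probability at most $2^T/N_{2\varepsilon}(\Theta)$. This must be at least $\frac12$.
\end{proof}

For example, let $\Theta$ consist of the beliefs supported on at most $s$ states, where Alice does not know which. Covering each of the $\binom ns$ faces separately shows that $O(s\log\frac n{s\varepsilon}+\log\frac1\delta)$ rounds suffice, for $\varepsilon\le\frac12$.

\subsubsection{Deterministic algorithms may be no faster than exhaustive search}

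The last result holds even when incentives are ignored, and even when the error allowed is much larger than the radius of the cover.

\begin{proposition}\label{prop:det}
For every $r\in(0,\frac1{16}]$ there is $c(r)>0$ with the following property. For every $N\ge2$ there is a set of beliefs $\Theta$ with $N_r(\Theta)\le N$ on which every deterministic algorithm needs at least $c(r)N$ rounds to $(\frac18,0)$-learn.
\end{proposition}

\begin{proof}
Let the states be the vectors $\omega\in\{\pm1\}^N$, and let $\mu$ be the uniform belief. Let $\beta^j$ be uniform on $\{\omega:\omega_j=1\}$, so that $\beta^j(\omega)=(1+\omega_j)\mu(\omega)$. Let $\Theta_j$ be the set of beliefs within $r$ of $\beta^j$, and let $\Theta=\bigcup_j\Theta_j$. Distinct sets $\Theta_j$ are at distance at least $\frac12-2r>\frac14$.

Suppose that a deterministic algorithm learns in $T$ rounds. Then $T\ge1$, and we may assume $T\le N$. Answer its questions as $\mu$ would, breaking ties in favor of the first outcome. Let $v_t$ be the difference between the two outcomes in round $t$, and let $A\alpha=(v_1\cdot\alpha,\ldots,v_T\cdot\alpha)$. These answers are truthful for every $\alpha$ with $A\alpha=A\mu$. Hence $A\mu\in A\Theta_j$ for at most one $j$.

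For every other $j$, the set $A\Theta_j$ is compact and convex. Separating it from $A\mu$ gives a vector $v$ in the span of $v_1,\ldots,v_T$ with $v\cdot\alpha>v\cdot\mu$ for all $\alpha\in\Theta_j$. Regard $v$ as a function of the state. We claim that some threshold $x$ satisfies
\begin{equation}\label{eq:threshold}
\beta^j(v>x)>\mu(v>x)+r.
\end{equation}
If not, remove mass $r$ from $\beta^j$, beginning with the states where $v$ is largest, and put it on a state where $v$ is smallest. The resulting $\alpha\in\Theta_j$ has $\alpha(v>x)=(\beta^j(v>x)-r)^+\le\mu(v>x)$ for all $x\ge\min v$. Then $v\cdot\alpha\le v\cdot\mu$, a contradiction.

Let $\chi_j$ be the indicator of the event $\{v>x\}$ in \eqref{eq:threshold}, so that $\E_\mu[\omega_j\chi_j(\omega)]>r$. For the exceptional index, if there is one, put $\chi_j=0$. Each $\chi_j(\omega)$ records whether the point $(v_1(\omega),\ldots,v_T(\omega))$ lies in a fixed halfspace of $\RR^T$. By the usual count of cells in a hyperplane arrangement, the vector $(\chi_1(\omega),\ldots,\chi_N(\omega))$ ranges over a set $X\subseteq\{0,1\}^N$ with $|X|\le\sum_{i\le T}\binom Ni\le(eN/T)^T$. Massart's lemma \cite[Lemma 26.8]{SB14} gives $\E_\mu[\max_{\chi\in X}\omega\cdot\chi]\le\sqrt{2N\ln|X|}$ for every nonempty $X\subseteq\{0,1\}^N$. Therefore
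\[
\frac{rN}2\le r(N-1)\le\sqrt{2NT\ln(eN/T)}.
\]
So $(T/N)\ln(eN/T)\ge r^2/8$, which bounds $T/N$ below by a positive function of $r$.
\end{proof}

\section{Concluding remarks}

We have shown that a strategic subject's belief can be learned from $(n-1)\log_2\frac1\varepsilon+O(n)$ binary choices, as many as are needed for a sincere one. The design is deterministic, honesty is strictly optimal whichever round is paid, and the cost of misleading the experimenter is as large as bounded prizes allow, up to a constant. With randomization, the complexity of eliciting beliefs from any set is governed by its covering numbers.

Some questions remain. We have not determined the $O(n)$ term. By Theorem~\ref{thm:simulation}, for randomized algorithms this is a question about search alone, with no incentives in it. The algorithm of Theorem~\ref{thm:cover} inherits the weak incentives of the simulation, and its computation grows with the size of the cover. It would be useful to know which restricted sets of beliefs admit a guarantee like \eqref{eq:main} at their own optimal rate. Finally, the separation in Proposition~\ref{prop:address} uses a specially chosen metric, and we do not know whether it can occur for beliefs under total variation distance.

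\end{document}
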